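\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\Sy{\mathcal S}
\newcommand\V{\mathcal V}
\let\phi=\varphi
\let\hat=\widehat
\let\tilde=\widetilde

\title{\bf Taylor coefficients of subordinate functions and harmonic majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $F$ be analytic in the unit disk. We show that all
functions subordinate to $F$ have bounded Taylor coefficients if and only if
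$(1-|w|^2)|F'(w)|$ has a harmonic majorant, and that their coefficients all tend
to $0$ if and only if it is majorized by a Green potential. This determines which
sets of omitted values force either behaviour, and answers a question in Hayman's
collection of problems. We also characterize every rate of growth satisfying the
$\Delta_2$-condition.

\section{Introduction}

Let $F$ be an analytic function on the unit disk $\D$, and let $\Sy$ be the set of
analytic maps $\phi\colon\D\to\D$ with $\phi(0)=0$. A function
$f(z)=\sum_{n\ge0}\hat f(n)z^n$ is \emph{subordinate} to $F$, written $f\prec F$,
if $f=F\circ\phi$ for some $\phi\in\Sy$. We put:
\begin{equation}
A_n(F)=\sup_{f\prec F}|\hat f(n)|\,,\qquad n\ge1\,.
\end{equation}
When $F$ is a universal covering map of a plane domain $D$, the subordinate
functions are all the analytic maps $f\colon\D\to D$ with $f(0)=F(0)$.

The problem of estimating $\hat f(n)$ from $F$, or from the values omitted by $f$,
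goes back to Littlewood \cite{Li} and Rogosinski \cite{Ro}. Its most basic form is
raised in Hayman's collection (\cite[Chapter~5]{HL}, see in particular
Problems~5.5--5.7): which hypotheses force the coefficients of $f$ to be bounded,
or to tend to $0$? We give necessary and sufficient conditions, in terms of
\begin{equation}
b_F(w)=(1-|w|^2)\,|F'(w)|\,.
\end{equation}
A \emph{potential} on a domain is a non-negative superharmonic function with no
positive harmonic minorant.

\begin{theorem}\label{main}
For every analytic function $F$ on $\D$, the following are equivalent:
\begin{itemize}
\setlength\itemsep{-0.1em}
\item[$1)$] every $f\prec F$ has bounded Taylor coefficients;
\item[$2)$] $\sup_n A_n(F)<\infty$;
\item[$3)$] $b_F$ has a superharmonic majorant on $\D$;
\item[$4)$] $b_F$ has a harmonic majorant on $\D$.
\end{itemize}
Moreover, $\hat f(n)\to0$ for every $f\prec F$ if and only if $b_F$ is majorized
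by a potential.
\end{theorem}

For omitted values, the criterion involves only the Euclidean distance
$\delta_D(w)={\rm dist}\,(w,\partial D)$.

\begin{theorem}\label{domains}
Let $D\subseteq\C$ be a domain whose complement has at least two points.
\begin{itemize}
\setlength\itemsep{-0.1em}
\item[$1)$] Every analytic $f\colon\D\to D$ has bounded coefficients if and only
if $\delta_D$ has a superharmonic majorant on $D$.
\item[$2)$] Every analytic $f\colon\D\to D$ satisfies $\hat f(n)\to0$ if and only
if $\delta_D$ is majorized by a potential on $D$.
\end{itemize}
\end{theorem}

When there is no majorant, the growth of the coefficients is governed by
\begin{equation}
H_n(F)=\inf\{u(0)\,;\ u\ge0\text{ harmonic on }\D,\
u(w)\ge b_F(w)\text{ for }|w|\le\e^{-1/n}\}\,.
\end{equation}

\begin{theorem}\label{rates}
Let $(\omega_n)$ be a non-decreasing sequence of positive numbers satisfying the
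$\Delta_2$-condition. The following are equivalent:
\begin{itemize}
\setlength\itemsep{-0.1em}
\item[$1)$] $\hat f(n)=O(\omega_n)$ for every $f\prec F$;
\item[$2)$] $A_n(F)=O(\omega_n)$;
\item[$3)$] $H_n(F)=O(\omega_n)$.
\end{itemize}
If $(H_n(F))$ itself satisfies the $\Delta_2$-condition, with constant $\Delta$,
then
\begin{equation}\label{twosided}
c_\Delta\,H_n(F)\le A_n(F)\le\frac{\e}{2}\,H_n(F)\qquad\text{for }n\ge n_\Delta\,,
\end{equation}
where $c_\Delta>0$ and $n_\Delta$ depend only on $\Delta$.
\end{theorem}

The $\Delta_2$-condition is recalled in Definition~\ref{delta2}; it cannot be
removed (Proposition~\ref{need}).
\medskip

Several sufficient conditions are classical. The coefficients of $f\prec F$ tend
to $0$ if $F\in H^1$, by Littlewood's principle. They are bounded if $F$ is convex
univalent \cite{Ro}, or if $F$ is a Bloch function, that is, if $b_F$ is bounded.
The closest earlier work concerns this last case. By a theorem of Pommerenke
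\cite{Po}, a Bloch function omitting a set of positive capacity has coefficients
tending to $0$ (see also \cite{HPP}). Fern\'andez \cite{Fe1,Fe2} showed that
positive capacity is needed, by constructing functions with large coefficients
that omit a given set of capacity zero; the case of Theorem~\ref{domains} where
$\C\setminus D$ has capacity zero should be credited to him. We know of no
earlier criterion valid for all $F$, or for all $D$. The recent papers
\cite{BEO,CEZ,CZ} take the opposite point of view: they fix an inner symbol and
study its action on sequence spaces. For instance, composition with a finite
Blaschke product other than a monomial maps $\ell^p$ coefficients to bounded
ones only if $p\le2$ \cite{CZ}.

Our use of the $\Delta_2$-condition comes from the paper \cite{LLQR} of Lef\`evre, Li, Queff\'elec and
Rodr{\'\i}guez-Piazza on composition operators on weighted Hardy spaces. There,
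the frequencies are grouped in geometric blocks. Analyticity makes distant
blocks exponentially small, and a slowly oscillating weight can neither offset
this decay nor distinguish neighbouring blocks. Necessary conditions then come
from Fourier coefficients which are large because their phase is stationary.

The first principle has an analogue here for two weights: the sequence $\omega$, and the
function $1-|\psi|$ on the circle, where $\psi$ is a symbol. As for the second,
isolated stationary points give too little here. But the symbol is at our
disposal, and we perturb it so that the phase is stationary along the whole
circle (Lemma~\ref{resonance}). Carleson and Jones \cite{CJ} use a perturbation
with the same purpose for univalent functions. The symbols to be perturbed are
conformal maps onto disks with random slits (Lemma~\ref{slits}).

The last section contains some complements, among them a proof of a conjecture
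of Nazarov and Shapiro on the matrix of a composition operator.

\section{Definitions and preliminary results}

We denote by $\sigma$ the normalized Lebesgue measure on $\T=\partial\D$, and we
set $r_n=\e^{-1/n}$ and $T_a(z)=\frac{a+z}{1+\bar az}$. The letters $C,c$ stand
for positive absolute constants, which may change from line to line.
Superharmonic functions are not identically $+\infty$. For the standard facts of
potential theory, see \cite{AG}.

With locally uniform convergence, $\Sy$ is a compact metrizable space, on which
each map $\phi\mapsto\hat{F\circ\phi}(n)$ is continuous. For a non-empty
$\V\subseteq\Sy$, we set:
\[
A_n(F,\V)=\sup_{\phi\in\V}|\hat{F\circ\phi}(n)|\,,\qquad
A^*_L(F,\V)=\inf_{n\ge L}A_n(F,\V)\,.
\]

\begin{definition}\label{delta2}
A non-decreasing sequence $(\omega_n)_{n\ge1}$ satisfies the
\emph{$\Delta_2$-condition}, with constant $\Delta\ge1$, if
$\omega_{2n}\le\Delta\,\omega_n$ for all $n\ge1$.
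\end{definition}

This is the condition of \cite{LLQR} for the weight $1/\omega_n$.

\begin{definition}
For $E\subseteq\D$, we let $h_F(E)\in[0,\infty]$ be the infimum of $u(0)$ over all
harmonic functions $u\ge0$ on $\D$ such that $u\ge b_F$ on $E$.
\end{definition}

Thus $H_n(F)=h_F(\{|w|\le r_n\})$. The set function $h_F$ is increasing and
subadditive, and
\begin{equation}\label{finite}
h_F(E)=\sup\{h_F(E_0)\,;\ E_0\subseteq E\text{ finite}\}\,.
\end{equation}
To see this, take increasing finite sets whose union is dense in $E$, and apply
Harnack's compactness theorem to nearly optimal majorants.

We need the dual description of $h_F$. It is known (see \cite{HMNT}), and the
proof is short.

\begin{lemma}\label{duality}
If $0<t<h_F(E)$, there are finitely many distinct points $w_j\in E$ and numbers
$c_j\ge0$ such that $\sum_jc_j\,b_F(w_j)>t$ and
\begin{equation}\label{balayage}
\sum_jc_j\,\frac{1-|w_j|^2}{|1-\bar w_jz|^2}\le1\qquad\text{for }|z|\le1\,.
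\end{equation}
\end{lemma}

\begin{proof}
By \eqref{finite}, we may assume that $E=\{w_1,\dots,w_l\}$. Consider the vectors
$x\in\R^l$ for which there is a harmonic $u\ge0$ with $u(0)\le t$ and
$x_j\le u(w_j)$ for all $j$. They form a closed convex set which does not contain
$(b_F(w_j))_j$. A strictly separating functional has coefficients $c_j\ge0$, not
all zero. Taking for $u$ the Poisson kernels multiplied by $t$, we get:
\[
\sum_jc_j\,b_F(w_j)>
t\,\max_{\zeta\in\T}\sum_jc_j\,\frac{1-|w_j|^2}{|1-\bar w_j\zeta|^2}\,.
\]
Normalize this maximum to be $1$. The left-hand side of \eqref{balayage} is
subharmonic in $z$, so \eqref{balayage} follows.
\end{proof}

Let $d(w,\xi)=\big|\frac{w-\xi}{1-\bar\xi w}\big|$, let $G=\log(1/d)$ be the Green
function of $\D$, and put:
\[
\tilde G=\min(G,\log2)\,,\qquad
\Lambda(w,\xi)=1-d(w,\xi)^2=\frac{(1-|w|^2)(1-|\xi|^2)}{|1-\bar\xi w|^2}\,.
\]
The function $\tilde G$ is superharmonic in each variable, and an elementary
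computation gives:
\begin{equation}\label{green}
\Lambda/2\le\tilde G\le\Lambda\,.
\end{equation}

If $b_F$ has a superharmonic majorant, then, being continuous, it has a least
one, which we call $v_F$. The next lemma compares the two kinds of majorants; for
general functions, that question is studied in \cite{BNT}.

\begin{lemma}\label{majorants}
$1)$ If $b_F$ has a superharmonic majorant, it has a harmonic one.

$2)$ $b_F$ is majorized by a potential if and only if $h_F(\{|w|\ge s\})\to0$ as
$s\to1$.
\end{lemma}

\begin{proof}
Let $v\ge b_F$ be superharmonic. By the Riesz theorem,
$v=u+\int G(\cdot,\xi)\,d\nu(\xi)$, with $u\ge0$ harmonic and
$\int(1-|\xi|^2)\,d\nu(\xi)<\infty$. We have
$b_F(T_w(z))=(1-|z|^2)\,|(F\circ T_w)'(z)|$, and $|(F\circ T_w)'|$ is subharmonic.
Hence:
\[
\frac34\,b_F(w)\le\int_\T v\big(T_w(\zeta/2)\big)\,d\sigma(\zeta)
=u(w)+\int\tilde G(w,\xi)\,d\nu(\xi)\le u(w)+\int\Lambda(w,\xi)\,d\nu(\xi)\,.
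\]
Now $\Lambda(w,\xi)\le(1-|\xi|^2)\,{\rm Re}\,\frac{1+\bar\xi w}{1-\bar\xi w}$, which
is harmonic in $w$. This proves $1)$.

If $v$ is a potential, then $u=0$. For fixed $t<1$, the part $|\xi|\le t$ of the
last integral tends uniformly to $0$ as $|w|\to1$. The remaining part has a
harmonic majorant whose value at $0$ is $\int_{|\xi|>t}(1-|\xi|^2)\,d\nu$, and this
tends to $0$ as $t\to1$. Hence $h_F(\{|w|\ge s\})\to0$.

Conversely, assume this limit, and let $\eps>0$. There are a harmonic
$u_\eps\ge0$ with $u_\eps(0)\le\eps$ and a constant $C_\eps$ such that
$b_F\le u_\eps+C_\eps\log(1/|w|)$ on $\D$. The same bound holds for $v_F$. By the
maximum principle, a harmonic $u$ with $0\le u\le v_F$ satisfies $u\le u_\eps$.
Therefore $u(0)=0$, and $v_F$ is a potential.
\end{proof}

\section{Sufficiency of the conditions}

This is the easy direction.

\begin{proposition}\label{upper}
We have $A_n(F)\le\frac{\e}{2}H_n(F)$ for all $n\ge1$. If $b_F$ is majorized by a
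potential, then $\hat f(n)\to0$ for every $f\prec F$.
\end{proposition}

\begin{proof}
Let $f=F\circ\phi$ with $\phi\in\Sy$, and $r=r_n$. Since
$nr^{n-1}(1-r^2)=\frac{2n}{\e}\sinh\frac1n\ge\frac2\e$, Cauchy's formula and the
Schwarz--Pick lemma give:
\begin{equation}\label{cauchy}
|\hat f(n)|\le\frac\e2\int_\T(1-r^2)\,|f'(r\zeta)|\,d\sigma
\le\frac\e2\int_\T b_F\big(\phi(r\zeta)\big)\,d\sigma\,.
\end{equation}
As $|\phi(r\zeta)|\le r$, the last integral is at most $u(0)$ for every harmonic
$u$ with $u\ge b_F$ on $\{|w|\le r\}$. This is the first assertion.

For the second one, fix $s<1$, and split the first integral in \eqref{cauchy}
according as $|\phi(r\zeta)|\ge s$ or not. We obtain:
\[
\frac2\e\,|\hat f(n)|\le h_F(\{|w|\ge s\})
+\max_{|w|\le s}|F'(w)|\int_\T(1-r^2)\,|\phi'(r\zeta)|\,d\sigma\,.
\]
The last integral tends to $0$ as $r\to1$, by Parseval's formula, because
$\phi\in H^2$. We conclude with Lemma~\ref{majorants}.
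\end{proof}

\section{Necessity of the conditions}

We prove a converse of Proposition~\ref{upper}, in a local form which will allow
us to use Baire's theorem.

\begin{theorem}\label{lower}
For every non-empty open set $\V\subseteq\Sy$, there are $s\in[1/2,1)$ and an
integer $K\ge1$ such that, for all $F$ and all integers $N\ge1$:
\begin{equation}\label{local}
h_F(\{s\le|w|\le r_N\})\le C\sum_{j\ge1}\e^{-c2^j}A^*_{2^jKN}(F,\V)\,.
\end{equation}
The constants $C$ and $c$ do not depend on $\V$. For $\V=\Sy$, the left-hand side
may be replaced by $H_N(F)$.
\end{theorem}

\subsection{Main lemmas and proof of Theorem~\ref{lower}}

The proof rests on two lemmas, whose proofs are postponed. Let
$\eta\in(0,1/10]$ be a small absolute constant, with $1/\eta$ an integer; it is
fixed in the proof of the first lemma. We put:
\[
b_F^\#(w)=(1-|w|)\max\{|F'(\xi)|\,;\ |\xi-w|\le2\eta\,(1-|w|)\}\,.
\]
For $\psi\in\Sy$ and an integer $M\ge1$, let $\Sy_M(\psi)$ be the set of
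$\phi\in\Sy$ such that $\phi-\psi$ vanishes to order at least $M$ at $0$.

\begin{lemma}\label{resonance}
If $\psi\in\Sy$ extends to an analytic map from $\{|z|<\e^{1/M}\}$ into $\D$, then:
\[
\int_\T b_F^\#\circ\psi\,d\sigma
\le C\sum_{j\ge1}\e^{-c2^j}A^*_{2^jM}\big(F,\Sy_M(\psi)\big)\,.
\]
\end{lemma}

\begin{lemma}\label{slits}
Let $1/2\le s<1$, $N\ge1$, and $r=\e^{-\eta/(16N)}$. If
$0<t<h_F(\{s\le|w|\le r_N\})$, there is a univalent $\chi\in\Sy$ such that
$\chi'(0)\ge s$ and
\[
\int_\T b_F^\#\big(\chi(r\zeta)\big)\,d\sigma(\zeta)\ge c\,t\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lower}]
By Carath\'eodory's approximation theorem, applied to the functions $\phi(z)/z$,
the set $\V$ contains a finite Blaschke product $\theta$ with $\theta(0)=0$. Since
$\theta$ is analytic and unimodular on $\T$, there is an integer $\ell\ge1$ such
that $|\theta(z)|\le|z|^\ell$ for $1\le|z|\le\e^{1/\ell}$. We take $K=16\ell/\eta$
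and $M=KN$.

Let $s$, $t$, $r$ and $\chi$ be as in Lemma~\ref{slits}, and set
$\psi(z)=\chi\big(r\,\theta(z)\big)$. As $r\,\e^{\ell/M}=1$, the map $\psi$
satisfies the hypothesis of Lemma~\ref{resonance}. As $\theta$ preserves the
measure $\sigma$, the two lemmas give:
\[
c\,t\le\int_\T b_F^\#\circ\psi\,d\sigma
\le C\sum_{j\ge1}\e^{-c2^j}A^*_{2^jKN}\big(F,\Sy_M(\psi)\big)\,.
\]
It remains to choose $s$ so that $\Sy_M(\psi)\subseteq\V$. Let $s\to1$. Since
$r_N\ge s$, we have $M\to\infty$ and $r\to1$. Since $\chi'(0)\ge s$, the Schwarz
lemma and compactness show that $\chi$ tends to the identity. Finally,
$|\phi(z)-\psi(z)|\le2|z|^M$ for $\phi\in\Sy_M(\psi)$. Hence all these $\phi$
belong to $\V$ once $s$ is close enough to $1$, in a way depending only on $\V$
and $\theta$. This proves \eqref{local}.

For $\V=\Sy$, we can take $\theta(z)=z$ and $s=1/2$. By Cauchy's formula:
\[
h_F(\{|w|\le1/2\})\le\max_{|w|\le1/2}|F'(w)|
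\le C\int_\T b_F^\#(3\zeta/4)\,d\sigma(\zeta)\,.
\]
Lemma~\ref{resonance} applies to $\psi(z)=3z/4$ and $M=KN$, because
$\frac34\,\e^{1/M}<1$. The last assertion follows by subadditivity of $h_F$.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{rates}}

\begin{proof}[Proof of Theorem~\ref{rates}]
The implication $3)\Rightarrow2)$ is Proposition~\ref{upper}, and
$2)\Rightarrow1)$ is trivial. Assume $1)$. The closed sets
\[
\{\phi\in\Sy\,;\ |\hat{F\circ\phi}(n)|\le L\,\omega_n\text{ for all }n\ge1\}\,,
\qquad L=1,2,\dots,
\]
cover $\Sy$. By Baire's theorem, one of them contains a non-empty open set $\V$.
Let $s$ and $K\le2^k$ be given by Theorem~\ref{lower}. The $\Delta_2$-condition
yields:
\[
H_N(F)\le\max_{|w|\le s}b_F(w)+CL\,\omega_N\sum_{j\ge1}\e^{-c2^j}\Delta^{j+k}
=O(\omega_N)\,.
\]

Assume now that $(H_n(F))$ satisfies the $\Delta_2$-condition. We use
Theorem~\ref{lower} with $\V=\Sy$, so that $K\le2^k$ is absolute. By
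Proposition~\ref{upper}, we have
$A^*_{2^jKN}(F,\Sy)\le\frac\e2\,\Delta^{j+k}H_N(F)$. Hence there is $J$, depending
only on $\Delta$, such that the terms $j>J$ contribute at most $H_N(F)/2$ to the
right-hand side of \eqref{local}. Since $A^*_L$ increases with $L$, and $H_N(F)$
is finite, we get:
\[
H_N(F)\le C\,A_n(F)\qquad\text{for all }n\ge2^JKN\,.
\]
Given $n\ge2^JK$, take for $N$ the integer part of $n/(2^JK)$. Then
$H_n(F)\le\Delta^{J+k+1}H_N(F)$, and \eqref{twosided} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{finite}, assertion $4)$ means that $\sup_nH_n(F)<\infty$. So $1)$, $2)$
and $4)$ are equivalent by Theorem~\ref{rates} with $\omega_n=1$, and $3)$ is
equivalent to $4)$ by Lemma~\ref{majorants}.

One half of the last statement is in Proposition~\ref{upper}. Conversely, assume
that $\hat f(n)\to0$ for every $f\prec F$, and let $\eps>0$. The closed sets
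\[
\{\phi\in\Sy\,;\ |\hat{F\circ\phi}(n)|\le\eps\text{ for all }n\ge L\}\,,
\qquad L=1,2,\dots,
\]
cover $\Sy$, so one of them contains a non-empty open set $\V$. Then
$A^*_{L'}(F,\V)\le\eps$ for every $L'$. By \eqref{local} and \eqref{finite}, there
is $s<1$ such that $h_F(\{|w|\ge s\})\le C\eps$. As $C$ is absolute,
Lemma~\ref{majorants} shows that $b_F$ is majorized by a potential.
\end{proof}

\subsection{Proof of Lemma~\ref{resonance}}

For $\zeta\in\T$, we set $y(\zeta)=1-|\psi(\zeta)|>0$.
\medskip

\noindent{\bf First step.} \emph{The weight $y$ oscillates slowly.} We apply the
Schwarz--Pick lemma to $z\mapsto\psi(\e^{1/M}z)$. For $x\in\R$ and
$\zeta'=\zeta\e^{ix/M}$, it gives:
\[
\frac{4\,y(\zeta)}{y(\zeta')}\ge\Lambda\big(\psi(\zeta),\psi(\zeta')\big)
\ge\Lambda(r_M\zeta,r_M\zeta')
=\bigg(1+\frac{\sin^2(x/2M)}{\sinh^2(1/M)}\bigg)^{-1}\ge\frac1{1+x^2}\,.
\]
By symmetry:
\begin{equation}\label{slow}
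\frac1{4(1+x^2)}\le\frac{y(\zeta\e^{ix/M})}{y(\zeta)}\le4\,(1+x^2)\,.
\end{equation}
Similarly, let $0<\kappa\le1$ and $\rho=\e^{-\kappa/M}$. We have
$d(r_M\rho\zeta,r_M\zeta)\le\kappa/2$. Since $d(a,a')\le1/2$ implies
$|a-a'|\le4\,d(a,a')\,(1-|a|)$, we obtain:
\begin{equation}\label{radial}
|\psi(\rho\zeta)-\psi(\zeta)|\le2\kappa\,y(\zeta)\,.
\end{equation}

For $\gamma\in C_c^\infty(\R)$, write
$\gamma(\xi)=\int_\R\check\gamma(x)\,\e^{ix\xi}\,dx$ and
$\|\gamma\|_*=\|\gamma\|_1+\|\gamma^{(4)}\|_1$, so that
$|\check\gamma(x)|\le\|\gamma\|_*/(1+x^4)$. For $q\in L^\infty(\T)$, consider the
trigonometric polynomial
\[
\Gamma_\gamma q\,(\zeta)=\sum_{k\in\Z}\gamma(k/M)\,\hat q(k)\,\zeta^k
=\int_\R\check\gamma(x)\,q(\zeta\e^{ix/M})\,dx\,.
\]
The decay of the kernel prevails over the growth in \eqref{slow}:
\begin{equation}\label{multiplier}
|q|\le y\quad\Longrightarrow\quad|\Gamma_\gamma q|\le C\,\|\gamma\|_*\,y\,.
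\end{equation}

\noindent{\bf Second step.} \emph{Reduction to $F'$.} Fix a non-zero
$\gamma\in C_c^\infty(\R)$, supported in $[-1,1]$, with $\check\gamma\ge0$, and so
small that $C\|\gamma\|_*\le1/2$ in \eqref{multiplier}. By \eqref{slow}, we have
$c\,y\le\Gamma_\gamma y\le y/2$. The function
$Q(\zeta)=\zeta^{2M}\,\Gamma_\gamma y(\zeta)$ is an analytic polynomial, vanishing
to order at least $M$ at $0$, and
\[
|Q(\rho\zeta)|=\e^{-2\kappa}\,|\Gamma_{\tilde\gamma}y(\zeta)|\,,\qquad
\text{where }\tilde\gamma(\xi)=\e^{-\kappa\xi}\gamma(\xi)\,.
\]
As $\|\tilde\gamma-\gamma\|_*\le C\kappa$, \eqref{multiplier} provides an absolute
$c_1>0$ such that $|Q(\rho\zeta)|\ge c_1y(\zeta)$ for all $\kappa$ below some
absolute constant. We now fix such a $\kappa$ with $\kappa\le c_1/8$, and we fix
$\eta\le c_1/8$.

For $|t|\le1$, let $\Phi_t=\psi+tQ$. This map belongs to $\Sy_M(\psi)$, and
$|\Phi_t|\le1-y/2$ on $\T$. If $|\xi-\psi(\zeta)|\le2\eta\,y(\zeta)$, then
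$|\xi-\psi(\rho\zeta)|\le|Q(\rho\zeta)|/2$, by \eqref{radial}. Cauchy's formula on
the circle $\{\Phi_t(\rho\zeta)\,;\ t\in\T\}$ therefore gives:
\begin{equation}\label{sup}
b_F^\#\big(\psi(\zeta)\big)\le
2\,y(\zeta)\int_\T\big|F'\big(\Phi_t(\rho\zeta)\big)\big|\,d\sigma(t)\,.
\end{equation}
We fix $t\in\T$ and put $g=F'\circ\Phi_t$, which is analytic near $\overline\D$.
By \eqref{sup}, it suffices to bound $\int|g(\rho\zeta)|\,y(\zeta)\,d\sigma$.
\medskip

\noindent{\bf Third step.} \emph{Making the phase stationary.} Let $p$ be a
trigonometric polynomial of degree at most $L$, with $L\ge M$ and $|p|\le y/4$.
For $n\ge2L$ and $|\tau|\le1$, the map
\[
\phi_\tau(z)=\Phi_t(z)+\tau\,z^np(z)
\]
belongs to $\Sy_M(\psi)$. The analytic function
\[
\tau\longmapsto\hat{F\circ\phi_\tau}(n)
=\int_\T F\big(\Phi_t(\zeta)+\tau\,\zeta^np(\zeta)\big)\,\zeta^{-n}\,d\sigma(\zeta)
\]
is thus bounded by $A_n(F,\Sy_M(\psi))$ on $\D$. In its derivative at $\tau=0$,
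the oscillating factors cancel, and Cauchy's inequality gives:
\begin{equation}\label{test}
\bigg|\int_\T g\,p\,d\sigma\bigg|\le A^*_{2L}\big(F,\Sy_M(\psi)\big)\,.
\end{equation}

\noindent{\bf Fourth step.} \emph{Summation over the blocks.} Choose $q$ with
$|q|=y$ and $g(\rho\zeta)\,q(\zeta)=|g(\rho\zeta)|\,y(\zeta)$. Fix a smooth function
$\lambda$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. We set
$\gamma_0(\xi)=\lambda(\xi)\,\e^{\kappa\xi}$ and, for $j\ge1$:
\[
\gamma_j(\xi)=\big[\lambda(2^{-j}\xi)-\lambda(2^{1-j}\xi)\big]\,\e^{\kappa\xi}
\quad\text{if }\xi<0\,,\qquad\gamma_j(\xi)=0\quad\text{if }\xi\ge0\,.
\]
For $j\ge1$, the function $\gamma_j$ is smooth and supported in
$[-2^j,-2^{j-2}]$. Hence $\|\gamma_j\|_*\le C\,\e^{-c2^{j+1}}$ for all $j\ge0$.
Moreover, $\sum_j\gamma_j(-k/M)=\rho^k$ for $k\ge0$. Since $g$ is analytic:
\[
\int_\T|g(\rho\zeta)|\,y(\zeta)\,d\sigma
=\sum_{k\ge0}\hat g(k)\,\rho^k\,\hat q(-k)
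=\sum_{j\ge0}\int_\T g\;\Gamma_{\gamma_j}q\,d\sigma\,.
\]
The polynomial $\Gamma_{\gamma_j}q$ has degree at most $2^jM$ and, by
\eqref{multiplier}, modulus at most $C\,\e^{-c2^{j+1}}y$. By \eqref{test}, the
$j$-th term is at most $C\,\e^{-c2^{j+1}}A^*_{2^{j+1}M}(F,\Sy_M(\psi))$ in modulus.
With \eqref{sup}, this proves the lemma. \qed

\subsection{Proof of Lemma~\ref{slits}}

Let $w_j$ and $c_j$ be given by Lemma~\ref{duality} for
$E=\{s\le|w|\le r_N\}$, and put $y_j=1-|w_j|$. Then $1/(2N)\le y_j\le1/2$, so that
\begin{equation}\label{radius}
\log(1/r)\le\eta\,y_j/8\,.
\end{equation}
Taking $z=w_j/|w_j|$ in \eqref{balayage}, we also get $c_j\le y_j$.

Let $\eps=\eta/512$. We form a random set $J$ by selecting each index $j$
independently, with probability $\eps c_j/y_j$. Let $L_j$ be the radial segment
from $w_j$ to $\T$, and
\[
\Omega=\D\setminus\bigcup_{j\in J}L_j\,.
\]
This domain is starlike and contains $\{|w|<s\}$. So the conformal map
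$\chi\colon\D\to\Omega$ with $\chi(0)=0$ and $\chi'(0)>0$ satisfies
$\chi'(0)\ge s$. Let $\mu$ be the image of $\sigma$ under
$\zeta\mapsto\chi(r\zeta)$, and let $G_\Omega=\log(1/|\chi^{-1}|)$, extended by $0$
off $\Omega$. We will show that, with probability at least $1/2$, the tip of a
selected slit carries its due share of $\mu$.
\medskip

\noindent{\bf First step.} \emph{The slits seldom screen each other.} For
$w\in L_k$, we have $\Lambda(w,w_k)\ge(1-|w|)/(4y_k)$. Hence, by \eqref{green}:
\[
\log(1/|w|)\le2\,(1-|w|)\le16\,y_k\,\tilde G(w,w_k)\qquad\text{on }L_k\,.
\]
It follows that, for $j\in J$ and $w\in\D\setminus\{0\}$:
\begin{equation}\label{screen}
G_\Omega(w)\ge\log\frac{|w_j|}{|w|}
-16\sum_{k\in J,\,k\ne j}y_k\,\tilde G(w,w_k)\,.
\end{equation}
Indeed, the difference between the two sides is superharmonic in $\Omega$, the
singularities at $0$ cancelling, and it is non-negative on the slits and on $\T$.

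Let $w_j'=(1-\eta y_j/2)\,w_j$, and
\[
X_j=16\sum_{k\in J,\,k\ne j}y_k\,\tilde G(w_j',w_k)\,.
\]
This random variable is independent of the event $\{j\in J\}$. By \eqref{green}
and \eqref{balayage}:
\[
\mathbb E\,X_j\le16\,\eps\sum_kc_k\,\Lambda(w_j',w_k)
\le16\,\eps\,(1-|w_j'|^2)\le64\,\eps\,y_j=\eta\,y_j/8\,.
\]
Call $j$ \emph{good} if $j\in J$ and $X_j\le\eta y_j/4$. By Markov's inequality:
\begin{equation}\label{good}
\mathbb P\,(j\text{ is good})\ge\frac{\eps\,c_j}{2\,y_j}\,.
\end{equation}
If $j$ is good, \eqref{screen} and \eqref{radius} give:
\begin{equation}\label{height}
G_\Omega(w_j')-\log(1/r)\ge
\frac{\eta y_j}2-\frac{\eta y_j}4-\frac{\eta y_j}8=\frac{\eta y_j}8\,.
\end{equation}

Let $D_j$ be the open disk with centre $w_j$ and radius $R_j=\eta y_j$. The disks
with good indices are pairwise disjoint. Indeed, suppose that $j\ne k$ are in $J$
and that $D_j$ meets $D_k$. As $\eta\le1/10$, we have $9/11\le y_k/y_j\le11/9$ and
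$d(w_j',w_k)\le|w_j'-w_k|/y_j\le1/2$. Then $X_j\ge16\,y_k\log2>y_j$, so $j$ is not
good.
\medskip

\noindent{\bf Second step.} \emph{The mass near a good tip.} Let $j$ be good. By
Jensen's formula, the function $U=\big(G_\Omega-\log(1/r)\big)^+$ satisfies:
\[
U(w)=\int\log|w-\xi|\,d\mu(\xi)-\log|w|\,.
\]
It is therefore subharmonic near $\overline{D_j}$, with Riesz measure $\mu$. If
$G_j$ is the Green function of $D_j$, we can write on $D_j$:
\[
U(w)=u(w)-\int_{D_j}G_j(w,\xi)\,d\mu(\xi)\,,
\]
where $u$ is harmonic and $u\ge U\ge0$. On the segment
$I=L_j\cap\{|w-w_j|\le R_j/2\}$, we have $U=0$. On the other hand,
$|w_j'-w_j|\le R_j/2$, so Harnack's inequality and \eqref{height} give
$u\ge u(w_j')/9\ge\eta y_j/72$ on $I$. Finally,
$G_j(w,\xi)\le\log(2R_j/|w-\xi|)$, and the mean of this function over $w\in I$ is
at most $1+\log8<4$, whatever $\xi$. Averaging over $I$, we obtain:
\begin{equation}\label{mass}
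\mu(D_j)\ge\eta\,y_j/288\,.
\end{equation}

For $w\in D_j$, we have $1-|w|\ge y_j/2$, hence $|w_j-w|\le2\eta\,(1-|w|)$ and
$b_F(w_j)\le4\,b_F^\#(w)$. Using disjointness, \eqref{good} and \eqref{mass}, we
get:
\[
\mathbb E\int b_F^\#\,d\mu
\ge\sum_j\frac{\eps\,c_j}{2\,y_j}\cdot\frac{\eta\,y_j}{288}\cdot\frac{b_F(w_j)}4
\ge\frac{\eps\,\eta}{2304}\;t\,.
\]
Some choice of $J$ therefore gives the required map $\chi$. \qed

\section{Some results on omitted values}

\begin{proof}[Proof of Theorem~\ref{domains}]
Let $R_D$ be the reciprocal of the hyperbolic density of $D$, so that
$b_F=R_D\circ F$ for every universal covering map $F\colon\D\to D$. Every analytic
$f\colon\D\to D$ is subordinate to such a map.

A superharmonic majorant of $R_D$ lifts to one of $b_F$. Conversely, if $v_F$
exists, then it is invariant under the covering group, as $b_F$ is. So
$v_F=V\circ F$, where $V$ is the least superharmonic majorant of $R_D$. The
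greatest harmonic minorant of $v_F$ is invariant too; hence $v_F$ is a potential
if and only if $V$ is. Theorem~\ref{main} now gives the result with $R_D$ in place
of $\delta_D$.

We have $\delta_D\le R_D$, by the Schwarz lemma. It remains to check that every
superharmonic $V\ge\delta_D$ satisfies $R_D\le C\,V$. Fix $w\in D$, set
$\delta=\delta_D(w)$, and
\[
\beta=\inf\bigg\{\bigg|\log\frac{|a'-a|}{\delta}\bigg|\,;\
a,a'\in\partial D,\ a'\ne a,\ |w-a|=\delta\bigg\}\,.
\]
Beardon and Pommerenke \cite[Theorem~1]{BP} proved that
$R_D(w)\le C\,\delta\,(1+\beta)$, so we may assume that $\beta>1$. Let $a$ be a
boundary point nearest to $w$. The annulus
$\e^{-\beta}\delta<|\xi-a|<\e^\beta\delta$ lies in $D$. Hence
$V\ge\e^{\beta-1}\delta/2$ on the circle $|\xi-a|=\e^{\beta-1}\delta$. Since
$V\ge0$ on the circle $|\xi-a|=\e^{1-\beta}\delta$, the minimum principle between
these circles gives $V(w)\ge\e^{\beta-1}\delta/4\ge\beta\delta/4$, as required.
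\end{proof}

If $\C\setminus D$ has capacity zero, non-negative superharmonic functions on $D$
are constant. Then $1)$ holds only when $\delta_D$ is bounded, and $2)$ never
holds; this is the case studied by Fern\'andez. In general, $D$ may contain
arbitrarily large disks, and the criterion says how large.

\begin{corollary}
Let $D=\{|w|>1\}\setminus Z$, where $Z$ is a countable set without finite
accumulation point. All analytic $f\colon\D\to D$ have bounded coefficients
(resp.\ coefficients tending to $0$) if and only if $\delta_D(w)=O(\log|w|)$
(resp.\ $o(\log|w|)$) as $w\to\infty$.
\end{corollary}

\begin{proof}
Let $l=\limsup_{w\to\infty}\delta_D(w)/\log|w|$. Since $Z$ is polar, the Green
function of $D$ is $G_D(\xi,w)=\log\big|\frac{1-\bar w\xi}{\xi-w}\big|$. If $l<l'$,
then, because $\delta_D(\xi)\le|\xi|-1$, the function $\delta_D$ is majorized by
$l'\log|\xi|$ plus a multiple of $G_D(\xi,w_0)$, with $w_0\in D$ fixed. So
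$\delta_D$ has a least superharmonic majorant if $l<\infty$, and this is a
potential if $l=0$.

Conversely, let $V\ge\delta_D$ be superharmonic. If $\delta_D(w)\ge2$, then, on the
circle $|\xi-w|=1$, we have $V\ge\delta_D(w)/2$ and $G_D(\xi,w)\le3\log|w|$. By the
minimum principle, $V\ge\frac{\delta_D(w)}{6\log|w|}\,G_D(\cdot,w)$ outside this
circle. Letting $w\to\infty$, we get $V(\xi)\ge\frac l6\log|\xi|$. Hence
$l<\infty$, and $l=0$ if $V$ is a potential.
\end{proof}

\begin{corollary}
Let $E$ be a closed proper subset of $\R$ whose complementary intervals have
bounded lengths, and $D=\C\setminus E$. All analytic functions on $\D$ omitting
$E$ have bounded coefficients if and only if $D$ has a Green function $G_D$ and
\[
\int_{\R\setminus E}G_D(x,i)\,dx<\infty\,.
\]
\end{corollary}

\begin{proof}
The difference $\delta_D(w)-|{\rm Im}\,w|$ is bounded, and the subharmonic function
$|{\rm Im}\,w|$ has Riesz measure $dx/\pi$. By the Riesz theorem, it has a
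superharmonic majorant on $D$ exactly when this measure has a finite Green
potential.
\end{proof}

\section{Miscellaneous remarks}

\subsection{The $\Delta_2$-condition}

As in \cite{LLQR}, this condition is dictated by the problem.

\begin{proposition}\label{need}
Let $(\omega_n)$ be positive and non-decreasing, with $\omega_n^{1/n}\to1$. If it
fails the $\Delta_2$-condition, there is $F$ with $A_n(F)\le\omega_n$ for all $n$
and $H_n(F)\ne O(\omega_n)$.
\end{proposition}

\begin{proof}
Choose $m_1<m_2<\cdots$ with $\omega_{2m_k}\ge4^k\omega_{m_k}$, and let
$F(z)=\sum_{k\ge1}2^{-k}\omega_{2m_k}z^{2m_k}$. For $\phi\in\Sy$, the $n$-th
coefficient of $\phi^m$ is at most $1$ in modulus, and is zero if $n<m$. Hence
$A_n(F)\le\omega_n$. On the other hand,
$H_m(F)\ge\int_\T b_F(r_m\zeta)\,d\sigma\ge4\,\e^{-2}\,|\hat F(2m)|$, so
$H_{m_k}(F)\ge4\,\e^{-2}\,2^k\omega_{m_k}$.
\end{proof}

\subsection{Best constants}

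We have not tried to optimize $c_\Delta$ in \eqref{twosided}. In the bounded case,
where no control of the frequencies is needed, sharp constants are available.

\begin{proposition}
If $b_F$ has a superharmonic majorant, then:
\[
v_F(0)\le\liminf_{n\to\infty}A_n(F)\le\sup_{n\ge1}A_n(F)\le\frac\e2\,v_F(0)\,.
\]
Neither $1$ nor $\e/2$ can be improved.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{cauchy}. For the lower one, we use Poletsky's
theorem \cite{Pol} (see also \cite{BS}): since $b_F$ is continuous, $v_F(0)$ is the
supremum of $\int_\T b_F\circ\psi\,d\sigma$ over the maps $\psi\in\Sy$ analytic
near $\overline\D$ with $\|\psi\|_\infty<1$. Fix such a $\psi$, and $q\in C(\T)$
with $\|q\|_\infty<1$. For $\zeta\in\T$ and $|\tau|\le1$, expand:
\[
T_{\psi(\zeta)}\big(\tau q(\zeta)\big)=\psi(\zeta)+\sum_{k\ge1}\tau^kq_k(\zeta)\,,
\qquad q_1=(1-|\psi|^2)\,q\,.
\]
The series converges uniformly, and its sum stays in a compact subset of $\D$.
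Truncate it, and replace the $q_k$ by close trigonometric polynomials $p_k$. For
large $n$, the maps $\psi+\sum_k\tau^kz^{nk}p_k$ belong to $\Sy$. As in
\eqref{test}, we get $A_n(F)\ge|\int_\T(F'\circ\psi)\,p_1\,d\sigma|$. Letting $p_1$
tend to $q_1$, and optimizing in $q$, we obtain
$\liminf A_n(F)\ge\int_\T b_F\circ\psi\,d\sigma$.

For $F(z)=z^m$, we have $\sup_nA_n(F)=1$ and $v_F(0)=\max b_F$. This maximum is $1$
for $m=1$, and tends to $2/\e$ as $m\to\infty$.
\end{proof}

\subsection{The matrix of a fixed symbol}

The symbol in the third step of Lemma~\ref{resonance} depends on the coefficient
to be made large. We end by showing that a fixed symbol has no large entries in
the cones $m\le Kn$ of the matrix $\big(\hat{\phi^n}(m)\big)$, studied in
\cite{LLQR} for $\phi=T_a$. No boundary regularity is assumed, and $\phi(0)$ is
arbitrary. Angular derivatives on sets of positive measure also appear in
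\cite{BEO}, for inner symbols.

\begin{theorem}\label{cone}
Let $\phi\colon\D\to\D$ be analytic, and not of the form $\lambda z^k$ with
$|\lambda|=1$. Then $\max_{m\le Kn}|\hat{\phi^n}(m)|\to0$ as $n\to\infty$, for every
$K>0$.
\end{theorem}

\begin{proof}
By compactness, it suffices to let $n\to\infty$ along pairs $(m,n)$ with
$m/n\to\alpha\in[0,K]$. Put $g_n(\zeta)=\phi(r_n\zeta)^n$. Rotating the variable
and averaging, we have, for $T>0$:
\[
\hat{\phi^n}(m)=\e^{m/n}\int_\T\bigg(\frac1{2T}\int_{-T}^T
g_n(\zeta\e^{ix/n})\,\e^{-ixm/n}\,dx\bigg)\,\zeta^{-m}\,d\sigma(\zeta)\,.
\]
Let $E$ be the set of points of $\T$ where $\phi$ has a finite angular derivative,
in Carath\'eodory's sense. We use the Julia--Carath\'eodory theorem. If
$\zeta\notin E$, then $(1-|\phi(z)|)/(1-|z|)\to\infty$ as $z\to\zeta$, so
$g_n(\zeta\e^{ix/n})\to0$. If $\zeta\in E$, then $z\phi'(z)/\phi(z)$ has the
non-tangential limit $|\phi'(\zeta)|$, so
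$g_n(\zeta\e^{ix/n})-\e^{ix|\phi'(\zeta)|}g_n(\zeta)\to0$. As $|g_n|\le1$, dominated
convergence gives:
\[
\limsup|\hat{\phi^n}(m)|\le\e^\alpha\int_E\bigg|\frac1{2T}\int_{-T}^T
\e^{ix(|\phi'(\zeta)|-\alpha)}\,dx\bigg|\,d\sigma(\zeta)\,.
\]
As $T\to\infty$, the integral tends to the measure of the set of stationary points
$\{\zeta\in E\,;\ |\phi'(\zeta)|=\alpha\}$. If this measure were positive, the
Luzin--Privalov uniqueness theorem would give $z\phi'=\alpha\phi$. Then
$\phi(z)=\lambda z^\alpha$, with $\alpha$ an integer and $|\lambda|=1$, which is
excluded.
\end{proof}

Let $S$ be the shift on $H^2$, and $C_\phi f=f\circ\phi$. Nazarov and Shapiro
\cite{NS} conjectured that $S^{*n}C_\phi S^n$ converges in the weak operator
topology whenever $\phi$ is not a rotation. Convergence in the mean was proved in
\cite{Sh}, and quantified in \cite{Shy}. Since
$\langle S^{*n}C_\phi S^nz^j,z^k\rangle=\hat{\phi^{n+j}}(n+k)$, and since the case
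$\phi(z)=\lambda z^l$, $l\ge2$, is obvious, Theorem~\ref{cone} proves the
conjecture, with limit $0$.

\end{document}
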